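# A Short Proof of the Fisher Information Rate for Symmetric Mean Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta, Lee and Price (COLT 2023) showed that the mean of an unknown symmetric distribution can be estimated from $n$ samples with nearly the tails of a Gaussian of variance $\frac{1}{n\mathcal I_r}$, where $\mathcal I_r$ is the $r$-smoothed Fisher information. Their argument controls the score of a kernel density estimate point by point, and fills most of a 54-page paper. We prove their theorem, for their estimator, in a few pages. The key is an elementary inequality: once the estimated score is clipped, its error times the true density is controlled by the errors in the density and its derivative. One $L^1$ bound on the kernel density estimate is therefore enough. Beyond elementary probability, we use only the inequalities of McDiarmid and Bernstein. The proof also improves the exponent in the theorem from $1/13$ to $1/11$.

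## 1. Introduction

How accurately do $n$ independent samples determine the mean of a distribution? If we know only that the variance is $\sigma^2$, the benchmark is error $\sigma\sqrt{2\log(1/\delta)/n}$ with failure probability $\delta$. This is attainable up to a factor $1+o(1)$ (Catoni, 2012; Lee and Valiant, 2021).

If the density $f$ is known up to a shift, the asymptotic benchmark improves. The variance is replaced by $1/\mathcal I$, where $\mathcal I=\int (f')^2/f$ is the Fisher information. The gain can be large. For an equal mixture of a narrow Gaussian and a much wider one, $\sigma^2$ reflects the wide component and $1/\mathcal I$ the narrow one. Stone (1975) proved that when $f$ is symmetric, the same gain is available asymptotically without knowing $f$.

**Smoothed Fisher information.** For a fixed $n$, no bound in terms of $\mathcal I$ can hold for all distributions. A thin spike of mass far below $1/n$ can make $\mathcal I$ arbitrarily large, yet it will rarely be sampled. Gupta et al. (2022) address this by smoothing. For a distribution $f^*$, let $f_r$ be the density of $f^* * \mathcal N(0,r^2)$, and let $\mathcal I_r$ be the Fisher information of $f_r$.

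**Our result.** We give a short proof of the main theorem of Gupta, Lee and Price (2023a), which we cite as GLP.

**Theorem 1 (GLP).** *Let $\delta\in(0,1)$ and $\log\frac1\delta\le n/C$, where $C$ is a large absolute constant, and put $\eta=\big(\frac{\log(1/\delta)}{n}\big)^{1/13}$. There is an estimator $\hat\mu$, computed from $r$, $\delta$ and $n$ independent samples, with the following guarantee. If the samples come from a symmetric distribution $f^*$ with mean $\mu$ and variance $\sigma^2$, and $\eta\sigma\le r\le\sigma$, then with probability at least $1-\delta$,*

$$
|\hat\mu-\mu|\le(1+\eta)\sqrt{\frac{2\log\frac2\delta}{n\,\mathcal I_r}}. \tag{1}
$$

The estimator is that of GLP, restated as Algorithm 1 below, with its sample split adjusted by a constant factor. The one exception is the degenerate range $\delta>1-\eta^2$. There the hypotheses allow even $n=1$, so the sample cannot always be split, and we use a random guess near the sample mean instead.

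We prove somewhat more. By Lemma 8, (1) holds for every small enough $\eta$ with $n\ge\eta^{-11}\log\frac2\delta$ and $\eta\sigma\le r\le\sigma$. This widens the range of $r$ and shrinks the factor $1+\eta$. As in GLP, the estimator must be given $r$.

## 2. Related Work

The possibility of estimating a center of symmetry efficiently without knowing the density goes back to Stein (1956). Stone (1975) achieved it by correcting an initial estimate with a kernel estimate of the score, and Bickel (1982) developed a general theory using sample splitting. Finite-sample bounds in terms of $\mathcal I_r$ were first proved for known distributions (Gupta et al., 2022; Gupta, Lee and Price, 2023b). GLP extended them to unknown symmetric distributions, and we know of no other proof of that result. The estimator and the outer plan of our argument, which is to compute the mean and variance of the estimated score and apply Bernstein's inequality, are theirs.

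Later work on symmetric location estimation seeks rates that can be faster than $n^{-1/2}$ (Kao, Xu and Zhang, 2024; Compton and Valiant, 2025; Wang and Gao, 2026). Those results restrict the distribution further and lose constant or logarithmic factors, so they do not imply Theorem 1.

The closest precedent we know for our key inequality is Theorem 4 of Cao et al. (2020). They use clipping to bound the error of a plug-in Fisher information estimate, on a window, linearly in the sup-norm errors of the density and its derivative. Proposition 2 applies the same principle to the score itself, in a form that can be integrated over the whole line. Jiang and Zhang (2009) and Wibisono, Wu and Yang (2024) control regularized scores of Gaussian mixtures through Hellinger distance. Ye et al. (2026) prove a qualitative $L^1$ continuity theorem for smoothed Fisher information.

Our other ingredients are standard. Lemma 5 follows the classical $L^1$ analysis of kernel estimates (Devroye and Györfi, 1985; Devroye, 1991; see also Goldfeld et al., 2020). Lemma 3 rests on Tweedie's formula (Robbins, 1956). Lemma 4 appears in GLP, who derive it from Minton and Price (2014). We prove all three directly.

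## 3. Proof Sketch

Rescale so that $r=1$, and write $f=f_1$ and $\mathcal I=\mathcal I_1$ from now on. Adding Gaussian noise to the data gives samples from $f$. Suppose we have a rough estimate $\mu_1=\mu+\varepsilon$. Let $p(x)=f(x-\varepsilon)$ be the density recentered at $\mu_1$, and let $s=p'/p$ be its score.

**Background: known distribution case.** Since $f\approx p+\varepsilon p'$, the score $s$ has mean about $\varepsilon\mathcal I$ and variance about $\mathcal I$ under $f$. Subtracting the sample average of $s/\mathcal I$ from $\mu_1$ cancels $\varepsilon$ and leaves noise of variance about $\frac1{n\mathcal I}$.

**Our setting: unknown distribution case.** The estimator replaces $s$ by a function $g$, obtained by clipping the score of a kernel density estimate (KDE) and making it antisymmetric about $\mu_1$. Antisymmetry gives $\int gp=0$ exactly. The calculation above then survives as long as $\int gp'$ and $\int g^2p$ are both close to $\mathcal I$.

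Both conditions involve the error $g-s$ only through the product $p\,|g-s|$. Multiplying by $p$ clears the denominator of the score, so regions of low density need no special treatment.

**Comparison to GLP.** GLP bound $|g-s|$ itself, which requires a lower bound on the density. They therefore split the line into three regions, prove pointwise concentration on a net, and extend it by continuity estimates for scores. They repeat this decomposition to estimate $\mathcal I$, and prove further estimates for shifted scores. We need none of these steps. We also use none of their lemmas. This matters because the last step of their derivation, in the June 2023 arXiv version, bounds $\sigma/r$ by $\eta$ where the hypothesis gives only $1/\eta$. Our proof confirms that their statement is correct.

Here is the inequality that replaces those steps. Write $[u]_T=\max(-T,\min(u,T))$.

**Proposition 2.** *Let $p$ and $q$ be positive differentiable functions, and set $s=p'/p$ and $g=[q'/q]_T$. At every point where $|s|\le T$,*

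$$
p\,|g-s|\le|q'-p'|+T\,|q-p|.
$$

*Proof.* Since $|s|\le T$, the clipped value $g$ lies between $s$ and $q'/q$. So the two terms on the left of the identity

$$
p\,(g-s)+q\,(q'/q-g)=(q'-p')-g\,(q-p)
$$

cannot have opposite signs. The first is therefore no larger in absolute value than the right side. ∎

## 4. Key Steps in Proof

This section and the two short appendices contain the complete proof.

**Notation.** The symbols $O(\cdot)$ and $\lesssim$ hide absolute constants. Let $w_r$ be the density of $\mathcal N(0,r^2)$, let $w=w_1$, and define

$$
\|u\|=\int|u|+\int|u'|.
$$

> **Algorithm 1 (GLP).** The inputs are samples $x_1,\dots,x_n$, a radius $r$, a failure probability $\delta$ and a block size $N$. Put
> $$\xi=n/N,\qquad m=n-2N,\qquad L=\log(\xi/\delta),\qquad T=\tfrac2r\sqrt{\log(N/L)}.$$
>
> 1. Let $\mu_1$ be the median of the numbers $(x_{2j-1}+x_{2j})/2$ for $1\le j\le\lfloor N/2\rfloor$.
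> 2. Let $\hat f(x)=\frac1N\sum_{i=N+1}^{2N}w_r(x-x_i)$. Define $g(x)=[\hat f'(x)/\hat f(x)]_T$ for $x\ge\mu_1$, and $g(x)=-g(2\mu_1-x)$ for $x<\mu_1$. Let $\hat{\mathcal I}=\int g^2\hat f$.
> 3. Draw independent $z_i\sim\mathcal N(0,r^2)$ and let $\bar g=\frac1m\sum_{i>2N}g(x_i+z_i)$. Return $\hat\mu=\mu_1-\bar g/\hat{\mathcal I}$.

The algorithm and the bound (1) both respect rescaling, so we keep $r=1$, and hence $\sigma\ge1$. Put

$$
\varepsilon=\mu_1-\mu,\qquad \tau=\sqrt{L/N},\qquad \Delta=\sigma\tau,
$$

so that $T^2=8\log(1/\tau)$. In Lemmas 3–7 we assume $\xi\ge100$ and $\tau\le1/15$, which we verify in Section 4.4. In particular $L\ge1$, $T\ge1$, $m\ge N$ and $\tau\le\Delta$.

We use two concentration inequalities, each valid for every $t>0$ (Boucheron, Lugosi and Massart, 2013, Theorems 6.2 and 2.10).

- *McDiarmid.* Let $F$ be a function of $k$ independent variables, and suppose that changing any one of them changes $F$ by at most $c$. Then $F\le\mathbb EF+c\sqrt{kt/2}$ with probability at least $1-e^{-t}$.
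- *Bernstein.* Let $W_1,\dots,W_m$ be i.i.d. with $|W_i|\le T$ and $\mathbb EW_i^2=v$. Then their average is within $\sqrt{2vt/m}+Tt/m$ of $\mathbb EW_1$ with probability at least $1-2e^{-t}$.

The following facts about smoothing are proved in Appendix A.

**Lemma 3 (Smoothed distributions).** *With $s_f=f'/f$,*

$$
\int|f'|+\int|f''|\lesssim1,\qquad \frac1{2\sigma^2}\le\mathcal I\le1,\qquad \int_{|s_f|>T}s_f^2\,f\lesssim\tau .
$$

### 4.1. Initial Estimate and KDE

Both first-stage estimates are accurate to the same scale $\Delta$. The first bound is proved in Appendix B.

**Lemma 4 (Median of pairwise means).** *With probability at least $1-2e^{-L}$, we have $|\varepsilon|\le15\Delta$.*

**Lemma 5 (KDE error).** *With probability at least $1-e^{-L}$, we have $\|\hat f-f\|\lesssim\Delta$.*

*Proof.* Let $u=\hat f-f$, $X\sim f^*$ and $j\in\{0,1\}$. For each $x$, the value $u^{(j)}(x)$ is a centered average of $N$ independent copies of $w^{(j)}(x-X)$. Since $\int\frac{dx}{1+(x-\mu)^2}=\pi$, Cauchy–Schwarz gives

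$$
\begin{aligned}
\mathbb E\Big(\int|u^{(j)}|\Big)^2
&\le\pi\int\big(1+(x-\mu)^2\big)\,\mathbb E\big[u^{(j)}(x)^2\big]\,dx\\
&\le\frac\pi N\,\mathbb E\int\big(1+(x-\mu)^2\big)\,w^{(j)}(x-X)^2\,dx\\
&=\frac\pi N\int(1+z^2+\sigma^2)\,w^{(j)}(z)^2\,dz\;\lesssim\;\frac{\sigma^2}N.
\end{aligned}
$$

So $\mathbb E\|u\|\lesssim\sigma/\sqrt N\le\Delta$. Changing one sample changes $\|u\|$ by at most $2\|w\|/N\le4/N$. By McDiarmid's inequality, $\|u\|\le\mathbb E\|u\|+\sqrt8\,\tau$ with probability at least $1-e^{-L}$. ∎

Let $\mathcal G$ be the event that the conclusions of Lemmas 4 and 5 both hold. It depends only on the first $2N$ samples, and $\Pr[\mathcal G]\ge1-3\delta/\xi$.

### 4.2. Symmetrization and Estimating $\mathcal I_r$

One deterministic calculation gives all three quantities that the correction step needs.

**Lemma 6 (Moments of the estimated score).** *On $\mathcal G$,*

$$
\hat{\mathcal I}=\mathcal I+O(T^2\Delta),\qquad \int g^2f=\mathcal I+O(T^2\Delta),\qquad \int gf=\varepsilon\mathcal I+O(T^2\Delta^2).
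$$

*Proof.* Let $p(x)=f(x-\varepsilon)$ and $s=p'/p$. About the point $\mu_1$, the density $p$ is symmetric, while $s$ and $g$ are antisymmetric (ignoring the value of $g$ at $\mu_1$). Taylor's formula with integral remainder and the first bound of Lemma 3 give

$$
\|f-p\|\lesssim|\varepsilon|\lesssim\Delta,\qquad \int|f-p-\varepsilon p'|\lesssim\varepsilon^2\lesssim\Delta^2. \tag{2}
$$

In particular, $\|\hat f-p\|\lesssim\Delta$.

For $x>\mu_1$ we have $g=[\hat f'/\hat f]_T$. Apply Proposition 2 with $q=\hat f$ where $|s|\le T$, and use $|g|\le|s|$ elsewhere. This shows that, for $x>\mu_1$,

$$
(|g|+|s|)\,|g-s|\,p\;\le\;2T\big(|\hat f'-p'|+T|\hat f-p|\big)+4s^2p\,\mathbf 1_{|s|>T}.
$$

The left side is symmetric about $\mu_1$, so its integral over $\mathbb R$ is twice its integral over $x>\mu_1$. By the last bound of Lemma 3,

$$
\int(|g|+|s|)\,|g-s|\,p\;\lesssim\;T^2\|\hat f-p\|+\tau\;\lesssim\;T^2\Delta .
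$$

Both $|g^2-s^2|$ and $|gs-s^2|$ are at most $(|g|+|s|)\,|g-s|$. Since $\int s^2p=\mathcal I$ and $sp=p'$, it follows that

$$
\int g^2p=\mathcal I+O(T^2\Delta),\qquad \int gp'=\mathcal I+O(T^2\Delta). \tag{3}
$$

As $g^2\le T^2$, replacing $p$ by $\hat f$ or by $f$ changes the first integral by $O(T^2\Delta)$. This proves the first two claims. For the third, $\int gp=0$ by antisymmetry, so (2) and (3) give

$$
\int gf=\varepsilon\int gp'+O(T\Delta^2)=\varepsilon\mathcal I+O(T^2\Delta^2).\qquad ∎
$$

### 4.3. Local Estimation

**Lemma 7 (Local estimation).** *Fix the first $2N$ samples so that $\mathcal G$ holds, and let $0<\ell\le L$. With probability at least $1-2e^{-\ell}$,*

$$
\hat{\mathcal I}\,|\hat\mu-\mu|\le\sqrt{\frac{2\ell}{m}\big(\mathcal I+O(T^2\Delta)\big)}+O(T^2\Delta^2).
$$

*Proof.* By the definition of $\hat\mu$,

$$
\hat{\mathcal I}\,(\hat\mu-\mu)=\Big(\varepsilon\hat{\mathcal I}-\int gf\Big)-\Big(\bar g-\int gf\Big).
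$$

The first bracket is $O(T^2\Delta^2)$ by Lemma 6. The points $x_i+z_i$ with $i>2N$ are independent draws from $f$, so Bernstein's inequality bounds the second bracket, with $v=\int g^2f=\mathcal I+O(T^2\Delta)$. Its linear term satisfies $T\ell/m\le T\tau^2\le T^2\Delta^2$. ∎

### 4.4. Global Estimation

It remains to choose $N$ and compare the error terms.

**Lemma 8 (Global estimation).** *There is an absolute constant $\eta_0\in(0,\frac1{20}]$ with the following property. Suppose that $0<\eta\le\eta_0$, $n\ge\eta^{-11}\log\frac2\delta$ and $\eta\sigma\le r\le\sigma$. Then Algorithm 1 with $N=\lfloor\eta n/8\rfloor$ satisfies (1) with probability at least $1-\delta$.*

*Proof.* With $r=1$ we have $\sigma\le1/\eta$. Put $\lambda=\log\frac2\delta\ge\log2$ and $\rho=\lambda/n\le\eta^{11}$. Our choice of $N$ gives $8/\eta\le\xi\le16/\eta$. Also, $L=\lambda+\log(\xi/2)$ lies between $\lambda$ and $\lambda\log_2\xi$. Since $\tau^2=\xi L/n$,

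$$
\rho\le\tau^2\lesssim\rho\,\eta^{-1}\log\tfrac1\eta,\qquad T^2\le4\log\tfrac1\rho .
$$

So the assumptions $\xi\ge100$ and $\tau\le1/15$ hold once $\eta_0$ is small.

Both error terms in Lemma 7 are controlled by the quantity

$$
\kappa:=\frac{T^2\sigma^3\tau^2}{\sqrt\rho}\;\lesssim\;\sqrt\rho\,\log\tfrac1\rho\cdot\eta^{-4}\log\tfrac1\eta\;\lesssim\;\eta^{3/2}\log^2\tfrac1\eta, \tag{4}
$$

where the last step uses that $\sqrt\rho\log\frac1\rho$ is increasing for $\rho\le e^{-2}$. Indeed, $1/\mathcal I\le2\sigma^2$ and $\tau\ge\sqrt\rho$ give

$$
\frac{T^2\Delta}{\mathcal I}\le2\kappa,\qquad \frac{T^2\Delta^2}{\mathcal I}\le\kappa\sqrt{\frac{2\rho}{\mathcal I}}. \tag{5}
$$

Define $\ell$ by $2e^{-\ell}=\delta(1-3/\xi)$. Then $\ell\le L$, and with probability at least $1-\delta$ both $\mathcal G$ and the conclusion of Lemma 7 hold. Moreover $\ell\le\lambda+\frac3{\xi-3}\le(1+5/\xi)\lambda$, so

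$$
\frac\ell m\le\frac{1+5/\xi}{1-2/\xi}\,\rho\le\Big(1+\frac4\xi\Big)^2\rho\le\Big(1+\frac\eta2\Big)^2\rho .
$$

By Lemma 6 and (5), $\hat{\mathcal I}=(1+O(\kappa))\mathcal I$. Dividing the bound of Lemma 7 by $\hat{\mathcal I}$ and using (5) again,

$$
|\hat\mu-\mu|\le\Big(1+\frac\eta2+O(\kappa)\Big)\sqrt{\frac{2\rho}{\mathcal I}}.
$$

By (4), the $O(\kappa)$ term is at most $\eta/2$ once $\eta_0$ is small. This is (1). ∎

The same calculation allows any constant greater than $10$ in place of $11$, with $\eta_0$ depending on that constant.

*Proof of Theorem 1.* Take $C=\eta_0^{-13}$, so that $\eta\le\eta_0$. If $\delta\le1-\eta^2$, then $\log\frac1\delta\ge\eta^2$, and so

$$
\log\tfrac2\delta\le(1+\eta^{-2}\log2)\log\tfrac1\delta\le\eta^{-2}\log\tfrac1\delta=n\eta^{11}.
$$

Lemma 8 therefore applies.

If $\delta>1-\eta^2$, we need only succeed with probability $\eta^2$. Let $b=r/\sqrt n$, which is at most the right side of (1) because $\mathcal I_r\le r^{-2}$. Output a uniformly random point within distance $3b/\eta$ of the sample mean. By Chebyshev's inequality, the sample mean is within $2\sigma/\sqrt n\le2b/\eta$ of $\mu$ with probability at least $3/4$. In that case the output is within $b$ of $\mu$ with probability $\eta/3$. The success probability is thus at least $\eta/4\ge\eta^2$. ∎

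## References

- P. J. Bickel. On adaptive estimation. *Annals of Statistics* 10, 1982.
- S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.
- W. Cao, A. Dytso, M. Fauß, H. V. Poor and G. Feng. Nonparametric estimation of the Fisher information and its applications. arXiv:2005.03622, 2020.
- O. Catoni. Challenging the empirical mean and empirical variance: a deviation study. *Annales de l'IHP Probabilités et Statistiques* 48, 2012.
- S. Compton and G. Valiant. Attainability of two-point testing rates for finite-sample location estimation. arXiv:2502.05730, 2025.
- L. Devroye. Exponential inequalities in nonparametric estimation. In *Nonparametric Functional Estimation and Related Topics*, 1991.
- L. Devroye and L. Györfi. *Nonparametric Density Estimation: The $L_1$ View*. Wiley, 1985.
- Z. Goldfeld, K. Greenewald, J. Niles-Weed and Y. Polyanskiy. Convergence of smoothed empirical measures with applications to entropy estimation. *IEEE Transactions on Information Theory* 66, 2020.
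- S. Gupta, J. C. H. Lee and E. Price. Finite-sample symmetric mean estimation with Fisher information rate. *COLT*, PMLR 195:4777–4830, 2023a. arXiv:2306.16573.
- S. Gupta, J. C. H. Lee and E. Price. High-dimensional location estimation via norm concentration for subgamma vectors. *ICML*, 2023b.
- S. Gupta, J. C. H. Lee, E. Price and P. Valiant. Finite-sample maximum likelihood estimation of location. *NeurIPS*, 2022.
- W. Jiang and C.-H. Zhang. General maximum likelihood empirical Bayes estimation of normal means. *Annals of Statistics* 37, 2009.
- Y.-C. Kao, M. Xu and C.-H. Zhang. Choosing the $p$ in $L_p$ loss: adaptive rates for symmetric mean estimation. *COLT*, 2024.
- J. C. H. Lee and P. Valiant. Optimal sub-Gaussian mean estimation in $\mathbb R$. *FOCS*, 2021.
- G. T. Minton and E. Price. Improved concentration bounds for Count-Sketch. *SODA*, 2014.
- H. Robbins. An empirical Bayes approach to statistics. *Third Berkeley Symposium*, 1956.
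- C. Stein. Efficient nonparametric testing and estimation. *Third Berkeley Symposium*, 1956.
- C. J. Stone. Adaptive maximum likelihood estimators of a location parameter. *Annals of Statistics* 3, 1975.
- Q. Wang and C. Gao. Instance-optimal adaptive location estimation via multiscale mid-summaries. arXiv:2609.20749, 2026.
- A. Wibisono, Y. Wu and K. Y. Yang. Optimal score estimation via empirical Bayes smoothing. arXiv:2402.07747, 2024.
- T. Ye, L.-Q. Yao, S. Yuan and G. Wang. A finite-entropy criterion for the entropic conditional central limit theorem. arXiv:2608.30579, 2026.

## Appendix A. Properties of $r$-Smoothed Distributions

*Proof of Lemma 3.* Let $Y=X+Z$, where $X\sim f^*$ and $Z\sim\mathcal N(0,1)$ are independent. Then $f^{(j)}(y)=\mathbb E\,w^{(j)}(y-X)$, so $\int|f^{(j)}|\le\int|w^{(j)}|$. This gives the first bound.

Since $w'(z)=-z\,w(z)$, the case $j=1$ reads $s_f(Y)=-\mathbb E[Z\mid Y]$. Jensen's inequality gives $\mathcal I\le\mathbb EZ^2=1$. Cauchy–Schwarz gives

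$$
1=\mathbb E[(Y-\mu)Z]=-\mathbb E[(Y-\mu)\,s_f(Y)]\le\sqrt{(\sigma^2+1)\,\mathcal I},
$$

and $\sigma^2+1\le2\sigma^2$.

Finally, $u^2\,\mathbf 1_{|u|>T}\le8e^{u^2/8}\,e^{(u^2-T^2)/8}=8\tau e^{u^2/4}$ for every real $u$. By Jensen's inequality again, $\mathbb E\,e^{s_f(Y)^2/4}\le\mathbb E\,e^{Z^2/4}=\sqrt2$, which gives the last bound. ∎

## Appendix B. Median of Pairwise Means Estimator

*Proof of Lemma 4.* Let $t=15\Delta\le\sigma$, and let $X,X'\sim f^*$ be independent. Partition $[\mu-2\sigma,\mu+2\sigma]$ into $J=\lceil2\sigma/t\rceil\le3\sigma/t$ intervals of length at most $2t$. By Chebyshev's inequality, their probabilities $a_1,\dots,a_J$ sum to at least $3/4$. Hence

$$
\Pr\big[|X-X'|\le2t\big]\ge\sum_ja_j^2\ge\frac{(3/4)^2}J\ge\frac t{6\sigma}.
$$

By the symmetry of $f^*$, the variable $\frac{X+X'}2-\mu$ has the same law as $\frac{X-X'}2$, which is symmetric about $0$. So each pairwise mean exceeds $\mu+t$ with probability at most $\frac12-\frac t{12\sigma}=\frac12-\frac54\tau$.

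There are $k=\lfloor N/2\rfloor\ge N/3$ independent pairs. By McDiarmid's inequality, with probability at least $1-e^{-L}$, the fraction of pairwise means exceeding $\mu+t$ is at most

$$
\frac12-\frac54\tau+\sqrt{\frac L{2k}}\;\le\;\frac12-\frac54\tau+\sqrt{\frac32}\,\tau\;<\;\frac12 .
$$

In that case $\mu_1\le\mu+t$. The same argument bounds the lower tail. ∎
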